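\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\Subi{\mathrm{Sub}_{[\infty]}}
\newcommand\cost{\mathrm{cost}}
\newcommand\bet{\beta_1^{(2)}}
\newcommand\PK{\mathcal{K}}
\newcommand\FG{\mathcal{F}}
\newcommand\CC{\mathscr{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ha{\mathfrak{a}}
\newcommand\hb{\mathfrak{b}}
\newcommand\hh{\mathfrak{h}}
\newcommand\hk{\mathfrak{k}}
\newcommand\hl{\mathfrak{l}}

\title{Dynamics on the perfect kernel of groups with positive first $\ell^2$-Betti number}
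\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely presented residually finite group with positive first $\ell^2$-Betti number, or any group of deficiency at least two. We prove that the perfect kernel of the space of subgroups of $G$ consists of all infinite index subgroups, and that it splits into finitely many invariant clopen pieces, each with a dense orbit. If $G$ has no non-trivial finite normal subgroup, the action on the perfect kernel is highly topologically transitive and the generic infinite transitive action of $G$ is highly transitive. It follows that the perfect kernel of an infinite finitely presented virtually special group contains every infinite index subgroup if and only if the first $\ell^2$-Betti number is positive. The main step is to show that a group which is a product of finitely many finitely generated subgroups of infinite index has cost one.
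\end{abstract}

{\small\noindent\textbf{Keywords:} space of subgroups; perfect kernel; $\ell^2$-Betti numbers; cost; codimension one subgroups; highly transitive actions.}

\smallskip

{\small\noindent\textbf{MSC-classification:} 37B05; 37A20; 20E07; 20F65; 20B22.}

\section{Introduction}

The first $\ell^2$-Betti number $\bet(G)$ of a finitely generated group $G$ is the von Neumann dimension of the reduced cohomology $\overline{H}^1(G,\ell^2G)$ (see \cite{Luck02}). It is positive for non-abelian free groups, for hyperbolic surface groups and for groups with infinitely many ends. It is also positive for every group of \textbf{deficiency at least two}, that is, given by a finite presentation with at least two more generators than relators.

Such groups are known to share some features with free groups. Groups of deficiency at least two virtually map onto $\mathbb{F}_2$ \cite{BP}. If $\bet(G)>0$, then infinite finitely generated normal subgroups have finite index \cite{Gab02}, and this remains true under much weaker forms of normality \cite{PT}. If moreover $G$ is finitely presented and residually finite, then it is acylindrically hyperbolic \cite{Osin}. This article establishes a resemblance which concerns \emph{all} the subgroups of $G$.

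The set $\Sub(G)$ of subgroups of $G$ is a compact subset of $\{0,1\}^G$, on which $G$ acts by conjugation. Its largest closed subset without isolated points is the \textbf{perfect kernel} $\PK(G)$. For finitely generated $G$, it is contained in the set $\Subi(G)$ of infinite index subgroups. An action on a space $X$ is \textbf{topologically transitive} if every non-empty invariant open set is dense, and \textbf{highly topologically transitive} if the diagonal action on $X^r$ is topologically transitive for every $r$. An action on an infinite set is \textbf{highly transitive} if it is transitive on $k$-tuples of distinct points for every $k$.

For a non-abelian free group of finite rank, one has $\PK(G)=\Subi(G)$ \cite{CGLM}, the action on this space is highly topologically transitive \cite{AG}, and the action on $H\backslash G$ is highly transitive for generic $H\in\Subi(G)$ \cite{Dixon}. Much of the subject is about finding which groups behave in this way; see the introduction of \cite{Bon1} for the first property and \cite[Question 1]{GLMS} for the last one. Azuelos and Gaboriau \cite{AG} proved the equality $\PK(G)=\Subi(G)$ for groups with infinitely many ends, for non-elementary locally quasiconvex hyperbolic groups and for some graphs of groups. They also proved it when $\bet(G)>0$, provided that $G$ is LERF (every finitely generated subgroup is an intersection of finite index subgroups).

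The other general results only reach subgroups that are known to be geometrically small. For a minimal irreducible acylindrical action on a tree $\mathcal{T}$, the subgroups $H$ such that $H\backslash\mathcal{T}$ is infinite lie in $\PK(G)$ \cite{AG}. For non-amenable generalized Baumslag-Solitar groups of any rank, these subgroups form the whole perfect kernel \cite{CGLMS,Bon1,Bon2}, and a counting argument based on non-unimodularity gives $\PK(G)=\Subi(G)$ in some cases \cite[Theorem 2]{Bon2}. Hull, Minasyan and Osin \cite{HMO} described the dynamics on the closure of the infinite index convex cocompact subgroups of an acylindrically hyperbolic group.

We show that, when $\bet(G)>0$, neither separability nor any geometric assumption on the subgroups is needed. A subgroup has \textbf{codimension one} if its Schreier graph has more than one end. Let $\CC$ be the class of finitely generated groups that have cost greater than $1$ (see Section \ref{sec:cost}) and contain a finitely generated subgroup of codimension one. By Proposition \ref{members}, it contains:
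\begin{enumerate}
\item[(i)] every finitely presented residually finite group with $\bet>0$;
\item[(ii)] every group of deficiency at least two, for instance every one-relator group on at least three generators;
\item[(iii)] every finitely generated group with $\bet>0$ that splits non-trivially over a finitely generated subgroup;
\item[(iv)] every finitely presented group with $\bet>0$ that has a subgroup of codimension one (\textit{i.e.} that does not have Property FW).
\end{enumerate}

Our first result computes the perfect kernel (\textit{cf.} Theorem \ref{kernel}):

\begin{introth}\label{A}
Every group $G\in\CC$ satisfies \[\PK(G)=\Subi(G).\]
\end{introth}

Thus, for finitely presented groups, the LERF assumption of \cite{AG} can be replaced by residual finiteness. Together with Kielak's fibering theorem \cite{Kielak}, this gives a complete answer for finitely presented groups that are virtually RFRS in the sense of Agol \cite{Agol08}. These include the finitely presented virtually special groups, hence cubulated hyperbolic groups \cite{Agol13} and Coxeter groups \cite{HW} (\textit{cf.} Corollary \ref{dichotomy}):

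\begin{introth}\label{B}
Let $G$ be an infinite finitely presented virtually RFRS group. Then $\PK(G)=\Subi(G)$ if and only if $\bet(G)>0$.
\end{introth}

We then determine the dynamics (\textit{cf.} Theorems \ref{kernel}, \ref{dynamic} and \ref{generic}):

\begin{introth}\label{C}
Every $G\in\CC$ has a largest finite normal subgroup $N$. The conjugacy class of $H\cap N$ defines a partition of $\PK(G)$ into finitely many invariant clopen pieces, each of which contains a dense orbit.

If $N$ is trivial, which is automatic in deficiency at least two, then the action on $\Subi(G)$ is highly topologically transitive. In this case the subgroups $H$ for which $H\backslash G\curvearrowleft G$ is faithful and highly transitive form a dense $G_\delta$ subset of $\Subi(G)$.
\end{introth}

The proof has purely algebraic consequences, which to our knowledge are new even in deficiency at least two (\textit{cf.} Propositions \ref{add} and \ref{join} and Theorem \ref{kernel}):

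\begin{introth}\label{D}
Let $G\in\CC$. Every finitely generated maximal subgroup of $G$ has finite index. If $G$ has no non-trivial finite normal subgroup, then for all finitely generated infinite index subgroups $H,H'$, there exist $t,\gamma\in G$ such that
\[\langle H,t\rangle=H*\langle t\rangle\simeq H*\Z\qquad\text{and}\qquad\langle H,\gamma H'\gamma^{-1}\rangle=H*\gamma H'\gamma^{-1},\]
and these two subgroups have infinite index.
\end{introth}

The main difficulty is that nothing is known about a finitely generated subgroup of $G$: it may be distorted, infinitely presented or non-separable. Hyperbolicity does not control such subgroups, as the fiber of a hyperbolic $3$-manifold shows. Our control comes from the following result, which holds for all finitely generated groups (\textit{cf.} Theorem \ref{product}):

\begin{introth}\label{E}
Let $G$ be an infinite finitely generated group which is covered by finitely many sets of the form $g_0H_1g_1\cdots H_ng_n$, where $g_i\in G$ and the $H_i$ are finitely generated subgroups of infinite index. Then $G$ has cost $1$. In particular $\bet(G)=0$.
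\end{introth}

The idea is to select each coset of each $H_i$ independently with a small probability. Connecting the selected cosets is cheap, and we show that this suffices to connect a subset of $G$ of positive density. This random selection plays the role that finite index overgroups play in a LERF group.

Theorem \ref{E} has several predecessors. Shusterman \cite{Shu} proved that a LERF group with positive rank gradient is not a finite product of finitely generated infinite index subgroups. Peterson and Thom \cite[Section 5]{PT} proved that $\bet$ vanishes for boundedly generated groups, and for groups with a finitely generated infinite index subgroup that meets each of its conjugates in an infinite set. As far as we recall, the cost of boundedly generated groups is also the subject of unpublished work of Shusterman and Tucker-Drob; we claim no novelty when the $H_i$ are cyclic. Joining two sets that come close infinitely often by a few random edges is a standard device (see \cite{Gab00,FMW}). The use of L\"uck approximation in Case (i) is borrowed from \cite{Osin}.

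Here is an outline of the paper. Section \ref{sec:prel} collects background and shows that the groups (i)--(iv) belong to $\CC$. Theorem \ref{E} is proved in Section \ref{sec:prod}. In Section \ref{sec:half}, we use it to find half-spaces that a given subgroup moves off themselves. Section \ref{sec:ker} contains the proofs of Theorems \ref{A}, \ref{B} and \ref{D}, and Section \ref{sec:dyn} that of Theorem \ref{C}. Finite presentability cannot be dropped from Case (i) in Theorem \ref{D}, since there are finitely generated residually finite torsion groups with $\bet>0$ \cite{LO}. We do not know whether residual finiteness can be dropped; by (iv), a counterexample would have Property FW.

\tableofcontents

\section{Preliminaries and notations}\label{sec:prel}

Throughout, $G$ is an infinite finitely generated group and $S$ is a finite symmetric generating set containing $1$. The Cayley graph has edges $\{x,xs\}$ for $x\in G$ and $s\in S\smallsetminus\{1\}$, and $G$ acts on it from the left. A subset of $G$ is \textbf{connected} if it spans a connected subgraph. For $A\subseteq G$, we write $A^c=G\smallsetminus A$, and $\delta A$ for the set of edges joining $A$ to $A^c$. We denote by $\FG(G)$ the set of finitely generated subgroups of infinite index of $G$.

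\subsection{Space of subgroups}

A basis of neighborhoods of $H\in\Sub(G)$ is given by the sets $\{K\leq G\mid K\cap O=H\cap O\}$, where $O\subseteq G$ is finite. A subgroup belongs to $\PK(G)$ if and only if all its neighborhoods are uncountable. Finite index subgroups are isolated, so $\Subi(G)$ is closed and contains $\PK(G)$. Every subgroup is an increasing union of finitely generated ones, so $\FG(G)$ is dense in $\Subi(G)$.

\subsection{Cost}\label{sec:cost}

The \textbf{cost} of $G$ is
\[\cost(G)=\frac12\inf_{\mathcal{G}}\ \mathbb{E}\left[\deg_{\mathcal{G}}(1)\right],\]
where $\mathcal{G}$ ranges over the almost surely connected random graphs with vertex set $G$ whose law is invariant under left multiplication. This agrees with the infimum of the costs of the free probability measure preserving actions of $G$ \cite[Section 29]{KM}. We need two facts. Infinite amenable groups have cost $1$ \cite{Gab00}, and every infinite group satisfies Gaboriau's inequality \cite{Gab02}
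\begin{equation}\label{gab}
\cost(G)\geq 1+\bet(G).
\end{equation}

\subsection{Subgroups of codimension one}

A subgroup $C\leq G$ has codimension one if and only if there is a subset $A\subseteq G$ such that
\begin{equation}\label{codim}
CA=A,\qquad C\backslash\delta A\text{ is finite},\qquad C\backslash A\text{ and }C\backslash A^c\text{ are infinite}.
\end{equation}
Given the first two conditions, the last one says that both $A$ and $A^c$ contain points arbitrarily far from $\delta A$. The next lemma is a classical use of Dunwoody's tracks \cite{Dun}.

\begin{lemma}\label{tracks}
If $G$ is finitely presented and has a subgroup of codimension one, then it has a finitely generated subgroup of codimension one.
\end{lemma}

\begin{proof}
Let $C$ and $A$ satisfy \eqref{codim}. Choose $\ell$ such that the cycles of length at most $\ell$, which we call short, span the mod $2$ cycle space of the Cayley graph. Turn $\delta A$ into a locally finite graph by joining two of its elements when they lie on a common short cycle.

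Let $\tau$ be a component of this graph. A short cycle has an even number of edges in $\delta A$, all in the same component. Hence every cycle has an even number of edges in $\tau$, so $\tau=\delta A_\tau$ for a subset $A_\tau\subseteq G$, unique up to complement. The stabilizer of $\tau$ in $C$ acts on the connected graph $\tau$ with finitely many orbits and finite stabilizers, so it is finitely generated. So is its subgroup $C_\tau$ of index at most $2$ that preserves $A_\tau$.

Assume that no $C_\tau$ has codimension one. There are finitely many $C$-orbits of components, so there is $r$ such that each $A_\tau$ can be chosen within distance $r$ of $\tau$. The sum $\sum_\tau\mathbf{1}_{A_\tau}$ is then locally finite. Modulo $2$, it is the indicator function of a set $A'$ with $\delta A'=\delta A$. Thus $A'\in\{A,A^c\}$, while $A'$ lies within distance $r$ of $\delta A$. This contradicts \eqref{codim}.
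\end{proof}

\begin{proposition}\label{members}
The groups listed in (i)--(iv) belong to $\CC$. A group of deficiency at least two has no non-trivial finite normal subgroup.
\end{proposition}

\begin{proof}
Case (iv) follows from \eqref{gab} and Lemma \ref{tracks}. In Case (iii), the edge group of the splitting has codimension one \cite{Scott}. If a finite index subgroup of $G$ maps onto $\Z$, then the Schreier graph of the kernel has two ends. In Case (i), such a subgroup exists by L\"uck's theorem \cite{Luck94}, which says that $\bet(G)=\lim b_1(G_n)/[G:G_n]$ for every decreasing sequence of finite index normal subgroups with trivial intersection. So Case (i) follows from Case (iv).

Let $G$ have a presentation with $n$ generators and $m\leq n-2$ relators. Then $G$ maps onto $\Z$. Let $V\subseteq\ell^2G$ be a closed subspace invariant under left and right translations. The space of $1$-cocycles $G\to V$ for the left action is the kernel of the right-equivariant operator $V^n\to V^m$ given by the Fox derivatives. Its von Neumann dimension is therefore at least $2\dim V$, whereas the closure of the coboundaries has dimension at most $\dim V$. Taking $V=\ell^2G$ gives $\bet(G)\geq1$, so $G\in\CC$ by Case (iv).

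Now let $M$ be a finite normal subgroup and let $V$ be the orthogonal complement of the $M$-invariant vectors. Up to a coboundary, a cocycle $c:G\to V$ vanishes on $M$. For $u\in M$ we then have $uc(g)=c(ug)=c(g\cdot g^{-1}ug)=c(g)$, so $c=0$. Hence every cocycle is a coboundary, which forces $\dim V=1-1/|M|$ to be zero.
\end{proof}

\section{Products of infinite index subgroups}\label{sec:prod}

For $H,K\in\FG(G)$, let
\[T(H,K)=\{g\in G\mid H\cap gKg^{-1}\text{ is infinite}\}.\]

\begin{definition}
A subset of $G$ is \textbf{thin} if it is contained in a finite product $P_1\cdots P_n$ where each $P_i$ is a finite set or an element of $\FG(G)$. It is \textbf{small} if the same holds when factors $T(H,K)\cup\{1\}$, with $H,K\in\FG(G)$, are also allowed.
\end{definition}

We may assume that every factor contains $1$, and $T(H,K)^{-1}=T(K,H)$. So both classes are closed under subsets, finite unions, finite products and inverses. The goal of this section is the following strong form of Theorem \ref{E}.

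\begin{theorem}\label{product}
If $G$ is a small subset of itself, then $\cost(G)=1$.
\end{theorem}

We begin with a lemma about graphs, which need not be locally finite.

\begin{lemma}\label{walks}
Let $G$ act by automorphisms on a graph of finite diameter with infinite vertex set $V$. There exist an integer $D\geq1$, a finite set $F\subseteq V$ and a set $Y\subseteq V$ such that:
\begin{enumerate}
\item $Y$ meets $gF$ for every $g\in G$;
\item any two vertices of $Y$ are joined by infinitely many walks of length $2D$ whose sets of interior vertices are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathrm{B}(v,r)$ for the closed ball. Let $D$ be the least integer such that finitely many balls of radius $D$ cover $V$, and let $F$ be the set of centers of such a cover. As $V$ is infinite, $D\geq1$. By minimality, the complements of the balls of radius $D-1$ have the finite intersection property. Let $p$ be an ultrafilter on $V$ that contains all these complements, and set
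\[Y=\{y\in V\mid\mathrm{B}(y,D)\in p\}.\]
For every $g\in G$, the balls of radius $D$ centered on $gF$ cover $V$, so one of them belongs to $p$. This proves the first item.

Let $y,y'\in Y$ and let $Q\subseteq V$ be a finite set containing $y$ and $y'$. The set
\[\big(\mathrm{B}(y,D)\cap\mathrm{B}(y',D)\big)\smallsetminus\bigcup_{q\in Q}\mathrm{B}(q,D-1)\]
belongs to $p$, so it contains some vertex $v$. Follow a geodesic from $y$ to $v$, then a geodesic from $v$ to $y'$. This walk has length $2D$. Its interior vertices are within distance $D-1$ of $v$, so none of them lies in $Q$. Adding them to $Q$ and repeating proves the second item.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By assumption there are $n,m\geq1$ and $H_1,\ldots,H_m\in\FG(G)$ such that $G=Z^n$, where
\[Z=S\cup\bigcup_iH_i\cup\bigcup_{i,j}T(H_i,H_j).\]

\paragraph{Step 1: A graph of cosets.}
Let $V=\bigsqcup_iG/H_i$. Declare two distinct elements of $V$ adjacent if they can be written $xH_i$ and $x'H_j$ with $x^{-1}x'\in S\cup T(H_i,H_j)$. The group $G$ acts on this graph and all its orbits on $V$ are infinite. As $1\in S$, the vertices $xH_i$ and $xH_j$ are equal or adjacent. Hence $xH_1$ and $x'H_1$ are at distance at most $3$ whenever $x^{-1}x'\in Z$, and the graph has diameter at most $3n+2$.

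Let $D$, $F$ and $Y$ be given by Lemma \ref{walks}. Fix a finite symmetric set $R\subseteq G$ that contains $S$, a generating set of each $H_i$, and an element of each coset that belongs to $F$. Fix also $w:G\to(0,1]$ with $w(g)=w(g^{-1})$ and $\sum_gw(g)\leq1$.

\paragraph{Step 2: A sparse random graph on $G$.}
Let $0<\varepsilon<1$. Declare each element of $V$ \textbf{open} with probability $\varepsilon$, independently. Call $x\in G$ \textbf{marked} if one of the cosets $xH_1,\ldots,xH_m$ is open; this has probability at most $m\varepsilon$. Let $\mathcal{G}_0$ be the random graph on $G$ with two kinds of edges:
\begin{itemize}
\item the pairs $\{x,xs\}$ with $x$ marked and $s\in R\smallsetminus\{1\}$;
\item each pair $\{x,x'\}$ of distinct elements, with probability $\varepsilon w(x^{-1}x')$, independently of everything else.
\end{itemize}
Its law is invariant, and the expected degree of $1$ is at most $(2m|R|+1)\varepsilon$.

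Every open coset is connected by edges of the first kind. Consider two adjacent open cosets $xH_i$ and $x'H_j$, with $t=x^{-1}x'\in S\cup T(H_i,H_j)$. If $t\in S$, they intersect or are joined by an edge of the first kind. Otherwise, for each of the infinitely many $h\in H_i\cap tH_jt^{-1}$, we have $xh\in xH_i$ and $xht\in x'H_j$. Each pair $\{xh,xht\}$ is an edge of the second kind with the same positive probability, so almost surely one of them is. As $V$ is countable, almost surely any two adjacent open cosets lie in the same component of $\mathcal{G}_0$.

Let $y,y'\in Y$. Each walk provided by Lemma \ref{walks} has all its interior vertices open with probability at least $\varepsilon^{2D-1}$, and these events are independent. So almost surely one of them occurs. Consequently, almost surely \emph{all the open cosets that belong to $Y$ lie in one component of $\mathcal{G}_0$}.

\paragraph{Step 3: Connecting everything.}
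Let
\[E=\{g\in G\mid\text{every element of }gF\text{ is open}\}.\]
If $g\in E$, then $gF$ contains a coset $y\in Y$, which is open. This coset contains a point $gs$ with $s\in R$. As $gs$ is marked, it is equal or adjacent to $g$ in $\mathcal{G}_0$. By Step 2, the set $E$ is almost surely contained in one component of $\mathcal{G}_0$.

Since all orbits in $V$ are infinite, Neumann's lemma \cite{Neu} says that some translate of $F$ avoids any given finite set. So $F$ has infinitely many pairwise disjoint translates, and $E$ is almost surely non-empty.

Enumerate $G=\{u_1,u_2,\ldots\}$. For each $x\notin E$, draw an arrow $x\to xu_k$, where $k$ is the least integer such that $xu_k\in E$. Adding these arrows to $\mathcal{G}_0$ as edges gives an invariant random graph $\mathcal{G}$ which is almost surely connected. At most one arrow leaves $1$, and by invariance the expected number of arrows that reach $1$ is
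\[\sum_{g\in G}\mathbb{P}(g\to1)=\sum_{g\in G}\mathbb{P}(1\to g^{-1})\leq1.\]
Hence $\mathbb{E}[\deg_{\mathcal{G}}(1)]\leq2+(2m|R|+1)\varepsilon$. As $m$ and $R$ do not depend on $\varepsilon$, we get $\cost(G)\leq1$. The reverse inequality follows from \eqref{gab}.
\end{proof}

In particular, the condition on quotient graphs that appears in \cite{AG,Bon2} is automatic for finitely generated subgroups.

\begin{corollary}
Assume that $\cost(G)>1$ and that $G$ acts on a tree $\mathcal{T}$ without inversion, without a fixed vertex, and with finitely generated edge stabilizers. Then $H\backslash\mathcal{T}$ is infinite for every $H\in\FG(G)$.
\end{corollary}

\begin{proof}
A finite orbit would give a fixed vertex, so the stabilizer $G_e$ of an edge $e$ belongs to $\FG(G)$. If $H\backslash G/G_e$ were finite, then $G$ would be thin.
\end{proof}

\section{Half-spaces}\label{sec:half}

In this section $G$ belongs to $\CC$. We use the assumption on the cost in two ways only: $G$ is not small, and cyclic subgroups of $G$ have infinite index. Lemmas \ref{deep} and \ref{flip} are analogues of strong separation and flipping in CAT(0) cube complexes \cite{CS}, and the counting of separating walls in Lemmas \ref{wander} and \ref{free} is in the spirit of \cite{Gen}. Here Theorem \ref{product} replaces the geometric hypotheses.

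\begin{lemma}\label{conn}
Every thin set is contained in a connected thin set that contains $1$.
\end{lemma}

\begin{proof}
Replace each finite factor by a ball $S^r$ that contains it, and each factor $H\in\FG(G)$ by $HS^r$, which is connected as soon as $S^r$ contains a generating set of $H$. If $P$ and $Q$ are connected and contain $1$, then so does $PQ=\bigcup_{x\in P}xQ$, and it is connected.
\end{proof}

Fix a finitely generated subgroup $C$ and a set $A$ satisfying \eqref{codim}. Let $B$ be the stabilizer of the partition $\{A,A^c\}$. The endpoints of the edges of $\delta A$ form a non-empty $B$-invariant set, which is a finite union of right cosets of $C$. Hence $C$ has finite index in $B$, and $B\in\FG(G)$. Choose $r$ so large that
\[W=BS^r\]
is connected and contains all these endpoints. Note that $W$ is thin and contains $1$.

\begin{definition}
A \textbf{half-space} is a set $\hh$ of the form $gA$ or $gA^c$. Its \textbf{wall} is $W_\hh=gW$. We also write $B_\hh=gBg^{-1}$ and $\hh^+=\hh\cup W_\hh$. We write $\hk\ll\hh$ if every wall that meets $\hk^+$ is disjoint from $(\hh^c)^+$.
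\end{definition}

These objects do not depend on the choice of $g$, and the stabilizer of $\hh$ is contained in $B_\hh$. Every $x\in G$ lies on the wall $xW$, so $\hk\ll\hh$ implies $\hk^+\subseteq\hh$. We will use the following facts repeatedly.
\begin{enumerate}
\item[(a)] A connected set which is disjoint from $W_\hh$ is contained in $\hh$ or in $\hh^c$.
\item[(b)] The set $\hh^+$ is connected and contains $\hh S$. Indeed, a shortest path from a point of $\hh$ to $W_\hh$ stays in $\hh^+$.
\item[(c)] Given $x,y\in G$, only finitely many half-spaces contain $x$ but not $y$. Indeed, their walls meet a fixed path from $x$ to $y$, and $z\in gW$ implies $g\in zS^rB$.
\item[(d)] No half-space is small. Indeed, $\hh$ contains points arbitrarily far from its wall, hence arbitrarily large balls $xS^n$. So $\hh^{-1}\hh=G$, and Theorem \ref{product} applies.
\end{enumerate}

\begin{lemma}\label{deep}
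Let $\hh$ be a half-space, $Z$ a thin set and $H\in\FG(G)$. There exists a half-space $\hk\ll\hh$ such that $\hk^+\cap Z=\emptyset$ and $H\cap B_\hk$ is finite.
\end{lemma}

\begin{proof}
The union of the walls that meet $W_\hh$ is the thin set $W_\hh W^{-1}W$. By Lemma \ref{conn}, we may assume that $Z$ is connected and contains this set. By (d), there exists $g\in\hh$ outside the small set $ZW^{-1}\cup T(H,B)$.

The wall $gW$ contains $g$ and misses $Z\supseteq W_\hh$, so $gW\subseteq\hh$ by (a). The set $Z\cup\hh^c$ is connected by (b) and misses $gW$. It is therefore contained in one of $gA$ and $gA^c$; let $\hk$ be the other one. Then $\hk^+\subseteq\hh\smallsetminus Z$, and $H\cap B_\hk$ is finite since $g\notin T(H,B)$. A wall that meets $\hk^+$ is not contained in $Z$, so it misses $W_\hh$, and it lies in $\hh$ by (a). Hence $\hk\ll\hh$.
\end{proof}

\begin{lemma}\label{flip}
Every half-space $\hh$ contains a translate of $A$ and a translate of $A^c$ which are disjoint. In particular, it contains a translate of every half-space.
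\end{lemma}

\begin{proof}
Lemma \ref{deep} gives half-spaces $\hk_2\ll\hk_1\ll\hk_0$. Two of them are in the same orbit, so there are a half-space $\hl$ and $t\in G$ such that $t\hl^+\subseteq\hl$. By (b) and induction, $t^n\hl S^n\subseteq\hl$ for every $n\geq0$. Hence every $y\in G$ satisfies
\begin{equation}\label{exhaust}
y\notin t^n\hl\quad\text{and}\quad y\notin t^{-n}\hl^c\qquad\text{for all large }n.
\end{equation}
Indeed, for large $n$ the ball $yS^n$ meets $\hl^c$, and $y\in\hl S^n\subseteq t^{-n}\hl$.

As $\langle t\rangle\in\FG(G)$, the set $\langle t\rangle W_\hl$ lies in a connected thin set $Z$ containing $1$. By (d), choose $u\in\hh$ outside $W_\hh Z^{-1}$. Then $uZ$ misses $W_\hh$ and contains $u$, so it is disjoint from $(\hh^c)^+$. The connected set $(\hh^c)^+$ thus misses all the walls $ut^nW_\hl$, $n\in\Z$, and lies on one side of each of them. Apply \eqref{exhaust} to a point $y\in u^{-1}\hh^c$. For large $n$, the half-spaces $ut^n\hl$ and $ut^{-n}\hl^c$ are then contained in $\hh$. They are disjoint because $t^n\hl\subseteq t^{-n}\hl$.
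\end{proof}

\begin{lemma}\label{wander}
Let $H\in\FG(G)$ and $a\in G$. Every half-space $\hh$ contains a half-space $\hk$ such that $u\hk\cap\hk=\emptyset$ for all but finitely many $u\in aH$.
\end{lemma}

\begin{proof}
By Lemma \ref{deep}, there is a half-space $\hl\subseteq\hh$ such that $\hl\cap H=\emptyset$ and $H\cap B_\hl$ is finite. The set $aHW_\hl$ is thin, so there is a half-space $\hk\subseteq\hl$ such that $\hk^+$ misses it.

Let $u\in aH$ satisfy $u\hk\cap\hk\neq\emptyset$. The connected set $\hk^+$ meets $u\hl$ and misses its wall, so $\hk\subseteq u\hl$. On the other hand $a\notin u\hl$, because $u^{-1}a\in H$. By (c), there are finitely many possibilities for $u\hl$. Finally, if $u,u'\in aH$ and $u\hl=u'\hl$, then $u^{-1}u'$ belongs to the finite group $H\cap B_\hl$.
\end{proof}

It remains to deal with the finitely many exceptions.

\begin{lemma}\label{free}
There is a finite normal subgroup $N$ of $G$ such that, for every $u\in G\smallsetminus N$, every half-space contains a half-space $\hk$ with $u\hk\cap\hk=\emptyset$.
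\end{lemma}

\begin{proof}
For a half-space $\hh$, let
\[N(\hh)=\{u\in G\mid u\hk\cap\hk\neq\emptyset\text{ for every half-space }\hk\subseteq\hh\}.\]
As $N(g\hh)=gN(\hh)g^{-1}$, it suffices to show that $N(\hh)$ is a finite subgroup which does not depend on $\hh$.

\paragraph{Step 1: $N(\hh)$ is a subgroup.}
It contains $1$ and is closed under inversion. Let $u,v\in N(\hh)$ and $\hk\subseteq\hh$. By Lemma \ref{deep}, choose $\hl\subseteq\hk$ such that $\hl^+$ misses $u^{-1}W_\hk\cup vW_\hk$. The half-space $\hl$ meets $u^{-1}\hl\subseteq u^{-1}\hk$ and $v\hl\subseteq v\hk$. By (a) and (b), it is contained in $u^{-1}\hk\cap v\hk$. Hence $uv\hk\cap\hk\neq\emptyset$.

\paragraph{Step 2: $N(\hh)$ is finite.}
Let $\hk\subseteq\hh$ be a half-space such that $\hh\smallsetminus\hk$ contains a half-space. We claim that the $N(\hh)$-orbit of $\hk$ is finite. By Lemmas \ref{flip} and \ref{deep}, we can choose pairwise disjoint half-spaces $\ha_1,\ha_2\subseteq\hk$ and $\ha_3,\ha_4\subseteq\hh\smallsetminus\hk$, and half-spaces $\hb_i\ll\ha_i$.

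Let $u\in N(\hh)$. Then $u\hk$ meets $\hb_1$ and $\hb_2$, while $u\hk^c$ meets $\hb_3$ and $\hb_4$. For each $i$, the connected set $(\ha_i^c)^+$ contains the three half-spaces $\hb_j$ with $j\neq i$. So it meets both $u\hk$ and $u\hk^c$, and hence it meets the wall $uW_\hk$. Since $\hb_i\ll\ha_i$, this wall misses $\hb_i^+$. Therefore $\hb_1\subseteq u\hk$ and $\hb_3\subseteq u\hk^c$, and the claim follows from (c).

A half-space $\hk$ as above exists by Lemma \ref{flip}. By Lemma \ref{deep}, there is $\hk'\subseteq\hk$ such that $B_\hk\cap B_{\hk'}$ is finite. The claim applies to both $\hk$ and $\hk'$, so a finite index subgroup of $N(\hh)$ is contained in $B_\hk\cap B_{\hk'}$.

\paragraph{Step 3: $N(\hh)$ does not depend on $\hh$.}
If $\hk\subseteq\hh$, then $N(\hh)\subseteq N(\hk)$. By Lemma \ref{flip}, all the groups $N(\hh)$ therefore have the same order, so nested half-spaces give the same group. If $\ha$ and $\hb$ are disjoint half-spaces in $\hh$, then $\hh\supseteq\ha\subseteq\hb^c\supseteq\hh^c$, so $N(\hh)=N(\hh^c)$. Given another half-space $\hh'$, choose $\hk\subseteq\hh$ such that $\hk^+$ misses $W_{\hh'}$. Then $\hk$ lies in $\hh'$ or in its complement, so $N(\hh)=N(\hk)=N(\hh')$.
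\end{proof}

From now on, we write $\Gamma=G/N$ and denote by $\pi:G\to\Gamma$ the projection. We let $\Gamma_0$ be the image under $\pi$ of the centralizer of $N$. The proofs of the main theorems use this section only through the following statement.

\begin{proposition}\label{key}
Let $P\subseteq\Gamma$ be a finite union of sets $aHb$, with $a,b\in\Gamma$ and $H\in\FG(\Gamma)$. There exist an infinite set $U\subseteq\Gamma$ and $\gamma\in\Gamma_0$ such that:
\begin{enumerate}
\item $U\cap P=\emptyset$;
\item $uU\cap U=\emptyset$ for every $u\in P\smallsetminus\{1\}$;
\item $U\cup\gamma U=\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $aHb=ab(b^{-1}Hb)$ and $N$ is finite, $\widetilde{P}=\pi^{-1}(P)$ is a finite union of left cosets of elements of $\FG(G)$. By Lemma \ref{deep}, some half-space misses $\widetilde{P}$. Shrink it by applying Lemma \ref{wander} to each of these cosets, and then Lemma \ref{free} to each of the finitely many exceptions that are not in $N$. We obtain a half-space $\hk$ that misses $\widetilde{P}$ and satisfies $u\hk\cap\hk=\emptyset$ for every $u\in\widetilde{P}\smallsetminus N$.

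The set $U=\pi(\hk)$ is infinite and misses $P$. If $u\pi(x)=\pi(y)$ with $u\in P$ and $x,y\in\hk$, then $yx^{-1}\in\widetilde{P}$ maps $x$ into $\hk$. So $yx^{-1}\in N$ and $u=1$.

By Lemma \ref{flip}, there are disjoint half-spaces $\ha,\hb\subseteq\hk$ and $g\in G$ such that $g\hb^c\subseteq\ha$. As $\ha\subseteq\hb^c$, we have $g^n\hk^c\subseteq g^n\hb^c\subseteq\ha\subseteq\hk$ for every $n\geq1$. In other words $\hk\cup g^n\hk=G$. Choose $n\geq1$ such that $g^n$ centralizes $N$, and set $\gamma=\pi(g^n)$.
\end{proof}

\section{\texorpdfstring{Perfect kernel of the groups in $\CC$}{Perfect kernel of the groups in C}}\label{sec:ker}

\subsection{Free products}

We keep the assumptions and notations of Section \ref{sec:half}. Given $L\leq\Gamma$, a subset $D\subseteq\Gamma$ is \textbf{$L$-wandering} if $uD\cap D=\emptyset$ for every $u\in L\smallsetminus\{1\}$. Equivalently, the elements of $D$ lie in pairwise distinct right cosets of $L$. We recall Klein's combination lemma.

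\begin{lemma}\label{klein}
Let $L_0,\ldots,L_k\leq\Gamma$ and let $D_i$ be an $L_i$-wandering set for each $i$. Assume that $D_i\cup D_j=\Gamma$ for $i\neq j$ and that $D=\bigcap_iD_i$ is non-empty. Then $K=\langle L_0,\ldots,L_k\rangle$ is the free product of the $L_i$, and $D$ is $K$-wandering.
\end{lemma}

\begin{proof}
Let $u=u_n\cdots u_1$, with $n\geq1$, $u_j\in L_{i_j}\smallsetminus\{1\}$ and $i_j\neq i_{j+1}$. For $x\in D$, we have $u_1x\notin D_{i_1}$, hence $u_1x\in D_{i_2}$. By induction $ux\notin D_{i_n}$. So $uD\cap D=\emptyset$, and in particular $u\neq1$.
\end{proof}

Given $H\leq\Gamma$ and a finite set $O\subseteq\Gamma$ containing $1$, we choose a set $O_H\subseteq O$ of representatives for $H\backslash HO$ with $1\in O_H$. It is $H$-wandering. Moreover,
\begin{equation}\label{trace}
\text{if $H\leq K$ and $O_H$ is $K$-wandering, then }K\cap O=H\cap O,
\end{equation}
because the representative of an element of $K\cap O$ lies in $K\cap O_H=\{1\}$.

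The form of the elements $t_i$ in the next statement comes from the usual constructions of highly transitive actions (see \cite{HO} and \cite[Section 2]{GLMS}).

\begin{proposition}\label{add}
Let $H\in\FG(\Gamma)$, let $O\subseteq\Gamma$ be finite and let $g_1,\ldots,g_{2k}\in\Gamma$ lie in pairwise distinct right cosets of $H$. There exists $\gamma\in\Gamma$ such that the elements $t_i=g_i\gamma g_{k+i}^{-1}$ ($1\leq i\leq k$) have infinite order and $K=\langle H,t_1,\ldots,t_k\rangle$ satisfies
\[K=H*\langle t_1\rangle*\cdots*\langle t_k\rangle,\qquad[\Gamma:K]=\infty,\qquad K\cap O=H\cap O.\]
\end{proposition}

\begin{proof}
We may assume that $1\in O$. Choose $g_0$ in yet another right coset of $H$. Let $U$ and $\gamma$ be given by Proposition \ref{key} for
\[P=\bigcup_{i=0}^{2k}g_i^{-1}H\big(O\cup\{g_0,\ldots,g_{2k}\}\big),\]
and set $U_i=g_iU$. Each $U_i$ misses $HO$. If $hU_j$ meets $U_i$ for some $h\in H$, then $g_i^{-1}hg_j=1$, so $i=j$ and $h=1$. Hence the $U_i$ are pairwise disjoint, and
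\[D_0=O_H\cup U_0\cup U_1\cup\cdots\cup U_{2k}\]
is $H$-wandering.

For $1\leq i\leq k$, let $D_i=\Gamma\smallsetminus(U_i\cup U_{k+i})$. As $\gamma(\Gamma\smallsetminus U)\subseteq U$, we have $t_i(\Gamma\smallsetminus U_{k+i})\subseteq U_i$, hence $t_i^nD_i\subseteq U_i$ for every $n\geq1$. Since $1\in D_i$, the element $t_i$ has infinite order, and $D_i$ is $\langle t_i\rangle$-wandering. By Lemma \ref{klein}, the group $K$ is the announced free product and $\bigcap_iD_i=O_H\cup U_0$ is $K$-wandering. As $U_0$ is infinite, $K$ has infinite index. We conclude with \eqref{trace}.
\end{proof}

\begin{proposition}\label{join}
Let $H_1,H_1',\ldots,H_r,H_r'\in\FG(\Gamma)$ and let $O\subseteq\Gamma$ be finite. There exists $\gamma\in\Gamma_0$ such that, for every $j$, the subgroup $K_j=\langle H_j,\gamma H_j'\gamma^{-1}\rangle$ has infinite index and satisfies
\[K_j=H_j*\gamma H_j'\gamma^{-1},\qquad K_j\cap O=H_j\cap O,\qquad\gamma^{-1}K_j\gamma\cap O=H_j'\cap O.\]
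\end{proposition}

\begin{proof}
We may assume that $1\in O$. Choose $a_j\in\Gamma\smallsetminus H_j$, and let $U$ and $\gamma$ be given by Proposition \ref{key} for
\[P=\bigcup_{j=1}^r\Big(\{1,a_j^{-1}\}H_j\big(O\cup\{a_j\}\big)\cup H_j'O\Big).\]
Fix $j$ and drop it from the notation. As in the previous proof, $U$ and $aU$ are disjoint and miss $HO$, and $D_0=O_H\cup U\cup aU$ is $H$-wandering. Likewise $U$ misses $H'O$, and $D_1=\gamma(O_{H'}\cup U)$ is $\gamma H'\gamma^{-1}$-wandering.

The equality $U\cup\gamma U=\Gamma$ gives $D_0\cup D_1=\Gamma$. It also gives $O_H\cup aU\subseteq\gamma U$ and $\gamma O_{H'}\subseteq U$, so
\[O_H\cup aU\cup\gamma O_{H'}\subseteq D_0\cap D_1.\]
By Lemma \ref{klein}, the group $K$ is a free product and this set is $K$-wandering. As $aU$ is infinite, $K$ has infinite index. The last two equalities follow from \eqref{trace}, applied to $H\leq K$ and to $H'\leq\gamma^{-1}K\gamma$.
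\end{proof}

The next lemma transfers these statements from $\Gamma$ to $G$.

\begin{lemma}\label{lift}
Let $H,L\leq G$ satisfy $H\cap N=L\cap N$, and let $K=\langle H,L\rangle$. Assume that $\pi(K)=\pi(H)*\pi(L)$. If $O\subseteq G$ satisfies $\pi(K)\cap\pi(O)=\pi(H)\cap\pi(O)$, then $K\cap O=H\cap O$.
\end{lemma}

\begin{proof}
The subgroup $M=H\cap N$ is normal in $H$ and in $L$, hence in $K$. The composition of the surjections $(H/M)*(L/M)\to K/M\to\pi(K)$ is an isomorphism, so $K\cap N=M$. An element of $K\cap O$ can be written $hn$ with $h\in H$ and $n\in N$, and then $n\in K\cap N\subseteq H$.
\end{proof}

\subsection{Computation of the perfect kernel}

We can now prove Theorem \ref{A} and complete the proof of Theorem \ref{D}.

\begin{theorem}\label{kernel}
Let $G\in\CC$. Then $\PK(G)=\Subi(G)$, no element of $\FG(G)$ is a maximal subgroup, and $N$ is the largest finite normal subgroup of $G$.
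\end{theorem}

\begin{proof}
Let $H\in\FG(G)$ and let $O\subseteq G$ be finite. Apply Proposition \ref{add} to $\pi(H)$ and $\pi(O)$, with $k=1$ and any admissible $g_1,g_2$. Let $t\in G$ be a positive power of a lift of $t_1$ that centralizes $N$. Then $K=\langle H,t\rangle$ belongs to $\FG(G)$ and strictly contains $H$. As $\pi(t)$ has infinite order, the subgroup $L=\langle t\rangle(H\cap N)$ satisfies $L\cap N=H\cap N$. Lemma \ref{lift} gives $K\cap O=H\cap O$.

Hence $H$ is neither maximal nor isolated in $\Subi(G)$. Since $\FG(G)$ is dense in the closed set $\Subi(G)$, the latter has no isolated point and equals $\PK(G)$.

Finally, let $M$ be a finite normal subgroup of $\Gamma$. By Proposition \ref{add}, it is a free factor of a subgroup $M*\Z\leq\Gamma$. Being normal in this subgroup, it is trivial.
\end{proof}

Kielak \cite{Kielak} proved that an infinite finitely generated virtually RFRS group $G$ satisfies $\bet(G)=0$ if and only if some finite index subgroup of $G$ maps onto $\Z$ with finitely generated kernel. We call such a kernel a \textbf{virtual fiber}. It was observed in \cite{AG} that virtual fibers lie outside the perfect kernel, and Theorem \ref{B} follows.

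\begin{corollary}\label{dichotomy}
For an infinite finitely presented virtually RFRS group $G$, the following are equivalent:
\begin{enumerate}
\item $\PK(G)=\Subi(G)$;
\item $G$ has no virtual fiber;
\item $\bet(G)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The last two items are equivalent by Kielak's theorem. Virtually RFRS groups are residually finite, so the third item implies the first by Proposition \ref{members} and Theorem \ref{kernel}. Conversely, let $L=\ker(G_0\to\Z)$ be a virtual fiber. If $L\leq K\leq G$, then $(K\cap G_0)/L$ is cyclic, so $K$ is finitely generated. Thus $\{K\leq G\mid L\leq K\}$ is a countable open neighborhood of $L$, and $L\in\Subi(G)\smallsetminus\PK(G)$.
\end{proof}

For cubulated hyperbolic groups, this dichotomy can also be read on the boundary.

\begin{corollary}
Let $G$ be a non-elementary hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex. Some finitely generated infinite index subgroup of $G$ has limit set $\partial G$ if and only if $G$ has a virtual fiber.
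\end{corollary}

\begin{proof}
A virtual fiber is an infinite normal subgroup of a finite index subgroup, so its limit set is $\partial G$. Assume that there is none. Then $\bet(G)>0$ by \cite{Agol08,Agol13,Kielak}. By \cite{Sageev}, we may take the subgroup $C$ of Section \ref{sec:half} to have finite index in a hyperplane stabilizer. It is then quasiconvex of infinite index, so its limit set is nowhere dense.

Write $\Lambda(X)$ for the set of accumulation points of $X\subseteq G$ in $\partial G$. Let $H\in\FG(G)$. By Lemma \ref{deep}, we have $H\subseteq\hh^c$ for some half-space $\hh$. Every geodesic from $\hh$ to $\hh^c$ meets $W_\hh$, so $\Lambda(\hh)\cap\Lambda(\hh^c)\subseteq\Lambda(W_\hh)$. If $\Lambda(H)=\partial G$, it follows that $\Lambda(\hh)$ is nowhere dense. This is impossible, since two translates of $\hh$ cover $G$ by Lemma \ref{flip}.
\end{proof}

\section{Dynamics on the perfect kernel}\label{sec:dyn}

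Let $G\in\CC$ and let $N$ be its largest finite normal subgroup. For $M\leq N$, set
\[\PK_M=\{H\in\PK(G)\mid H\cap N\text{ is conjugate to }M\text{ in }G\}.\]
This set is invariant and clopen in $\PK(G)$, and it contains $M$. As $M$ runs over representatives of the $G$-conjugacy classes of subgroups of $N$, we get a finite partition of $\PK(G)$. It was introduced in \cite{AG}, and it plays here the role of the partition by phenotype of \cite{CGLMS,Bon1,Bon2}.

\begin{theorem}\label{dynamic}
For every $M\leq N$, there is a dense orbit in $\PK_M$. The action on $\PK_M$ is highly topologically transitive if and only if $M$ is normal in $G$.
\end{theorem}

\begin{proof}
Let $\mathcal{U}_1,\mathcal{V}_1,\ldots,\mathcal{U}_r,\mathcal{V}_r$ be non-empty open subsets of the clopen set
\[\Omega=\{H\in\Subi(G)\mid H\cap N=M\}\subseteq\Subi(G).\]
Choose finitely generated subgroups $H_j\in\mathcal{U}_j$ and $H_j'\in\mathcal{V}_j$. Choose a finite set $O\subseteq G$ such that, for each $j$, every infinite index subgroup that agrees on $O$ with $H_j$ (\textit{resp.} $H_j'$) lies in $\mathcal{U}_j$ (\textit{resp.} $\mathcal{V}_j$).

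Apply Proposition \ref{join} to the images of these subgroups and of $O$ in $\Gamma$, and lift the resulting element of $\Gamma_0$ to some $g\in G$ that centralizes $N$. The subgroup $K_j=\langle H_j,gH_j'g^{-1}\rangle$ has infinite index, and the subgroups $gH_j'g^{-1}$ and $g^{-1}H_jg$ meet $N$ in $M$. Lemma \ref{lift}, applied to $K_j$ and to $g^{-1}K_jg$, gives
\[K_j\in\mathcal{U}_j\quad\text{and}\quad g^{-1}K_jg\in\mathcal{V}_j\qquad\text{for every }j.\]

Every non-empty open subset of $\PK_M$ has a translate that meets $\Omega$. So the case $r=1$ shows that the action on $\PK_M$ is topologically transitive, and Baire's theorem provides a dense orbit. If $M$ is normal in $G$, then $\Omega=\PK_M$, and we have proved high topological transitivity. Otherwise, the pairs $(H,H')$ such that $H\cap N=H'\cap N$ form a non-empty proper invariant clopen subset of $\PK_M\times\PK_M$.
\end{proof}

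The following statement completes the proof of Theorem \ref{C}. Its Baire category argument is that of \cite[Section 2]{GLMS}.

\begin{theorem}\label{generic}
Assume that $N$ is trivial. The subgroups $H\in\Subi(G)$ such that $H\backslash G\curvearrowleft G$ is faithful and highly transitive form a dense $G_\delta$ subset of $\Subi(G)$.
\end{theorem}

\begin{proof}
For $\mathbf{g}=(g_1,\ldots,g_{2k})\in G^{2k}$, let $\mathcal{U}_{\mathbf{g}}$ be the set of $H\in\Subi(G)$ such that
\begin{itemize}
\item either $Hg_i=Hg_j$ for some $i\neq j$;
\item or there is $\gamma\in G$ with $g_i\gamma g_{k+i}^{-1}\in H$ for every $i\leq k$.
\end{itemize}
This set is open. By Proposition \ref{add}, its closure contains $\FG(G)$, so it is dense. A subgroup $H$ lies in all the sets $\mathcal{U}_{\mathbf{g}}$ if and only if, for every $k$, any $k$-tuple of distinct points of $H\backslash G$ can be sent to any such tuple disjoint from it. As $H\backslash G$ is infinite, any two tuples are disjoint from a third one, so this is equivalent to high transitivity.

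For $g\neq1$, the set of $H\in\Subi(G)$ that miss some conjugate of $g$ is open and invariant, and it contains the trivial subgroup. It is dense by Theorem \ref{dynamic}. The action on $H\backslash G$ is faithful exactly when $H$ belongs to all these sets. We conclude by Baire's theorem.
\end{proof}

\end{document}
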